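\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\newcommand{\Mod}{\opname{Mod}}
\newcommand{\Hom}{\opname{Hom}}
\newcommand{\End}{\opname{End}}
\newcommand{\Mcolim}{\opname{Mcolim}}
\newcommand{\colim}{\opname{colim}}
\newcommand{\cone}{\opname{Cone}}
\newcommand{\per}{\opname{per}}
\newcommand{\add}{\opname{add}}
\newcommand{\thick}{\opname{thick}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}
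\newcommand{\cv}{{\mathcal V}}

\begin{document}
\title[Attaching cells over positive dg algebras]{Weight structures and
$t$-structures for positive dg algebras by attaching cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Keller--Nicol\'as on positive dg
algebras, using cones on morphisms out of shifted simple generators. We show
that in a suitable compactly generated triangulated category, one can kill the
positive homology of an object together with any submodule of its homology in
degree $0$. Different choices of the submodule give the truncation triangles
of the canonical weight structure, its orthogonality axiom, and the existence
and uniqueness of simple dg modules. Independently, we obtain the canonical
$t$-structure on the perfect derived category by attaching each new cell to
one of the two ends of a truncation triangle. This argument needs no Koszul
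duality, no infinite construction, no reordering of filtrations and no
finiteness assumption on the homology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a semi-simple ring, any part of the homology of a complex can be removed
without disturbing the rest. Some of this freedom survives over a dg algebra
$A$ which is {\em positive}, in the sense that $H^pA=0$ for $p<0$ and $H^0A$
is semi-simple. Here, removing a simple submodule of the homology in degree $d$
may create new classes in degrees $\geq d$, but it leaves the lower degrees
unchanged. In this paper, we derive from this observation the three principal
results of Keller--Nicol\'as \cite{KN}. The first is the existence of a weight
structure, described by the vanishing of homology, on the derived category
$\cd A$ and on more general compactly generated categories
\cite[Theorem~4.1]{KN}. The second is the unique lifting of simple
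$H^*A$-modules to $\cd A$ \cite[Corollary~5.7]{KN}. The third is the existence
of a bounded $t$-structure on $\per A$ whose heart is a length category having
the indecomposable summands of $A$ as its simple objects
\cite[Theorem~8.1]{KN}. We prove all three in full, and no result of
\cite{KN} is used.

For the first two (sections~\ref{s:weight} and~\ref{s:dg}), we kill homology
by a sequence of cones. Keller--Nicol\'as took this technique from
Dwyer--Greenlees--Iyengar \cite[Propositions~3.3 and~3.9]{DGI}, and a similar
construction is due to Rickard \cite[\S 5]{Rickard}. Our change is to kill, in
addition, an arbitrary submodule in degree $0$. Once the homology of the
resulting object is known, the construction can be forgotten: orthogonality
follows by applying the result to a cone, and uniqueness of lifts by applying
it to a direct sum.

The larger saving concerns the $t$-structure (section~\ref{s:t}). In
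\cite{KN}, it is transported from the Koszul dual of $A$, under the assumption
that each $H^pA$ is finitely generated over $H^0A$. Two shorter routes are
known. Rickard--Rouquier \cite[\S 3.2]{RR} filter an object by shifted
generators and sort the filtration by repeated exchanges and cancellations.
Burklund--Levy \cite[\S 2]{BL}, in a more general setting, invoke an existence
theorem for $t$-structures on presentable stable $\infty$-categories and then
restrict to the compact objects. We replace the sorting, respectively the
existence theorem, by a single case distinction: a new cell can always be
attached to one of the two ends of a given truncation triangle. The resulting
statement is known, and so is its application to simple-minded objects
(section~\ref{s:hearts}); see also \cite{AlNofayee} \cite{SchnuererPerfect}
\cite{SchnuererSimple}. Our contribution lies in the proofs, which are
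compared with the earlier ones in Remarks~\ref{r:weight} and~\ref{r:t}.

\section{Terminology and standard facts}\label{s:terminology}

Subcategories are full and closed under isomorphisms. Let $\ct$ be a
triangulated category with shift $\Sigma$. For a class of objects $\cs$, we
write $\add(\cs)$ for its closure under finite sums and direct summands, and
$\thick(\cs)$ for its closure under shifts, extensions and direct summands. We
call a module category {\em semi-simple} if each module is a set-indexed
direct sum of simple ones. Each submodule then has a complement.

Suppose that $\ct$ has small coproducts. Then idempotents split in $\ct$
\cite[Proposition~3.2]{BN}. The {\em Milnor colimit} $\Mcolim X_n$ of a
sequence $X_0\to X_1\to\cdots$ is the cone on the endomorphism
$\id-\text{shift}$ of $\coprod X_n$. If $L$ is {\em compact}, that is, if
$\ct(L,?)$ preserves small coproducts, we have
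\begin{equation}\label{eq:milnor}
\colim\ct(L,\Sigma^pX_n)\xrightarrow{\ \sim\ }\ct(L,\Sigma^p\Mcolim X_n)
\qquad\text{for all }p\in\Z,
\end{equation}
because $\id-\text{shift}$ is injective on the direct sum of any sequence of
abelian groups and its cokernel is the colimit.

A {\em weight structure} \cite{Bondarko} \cite{Pauksztello} consists of two
additive subcategories $\ct^{>0}$ and $\ct^{\leq 0}$, closed under direct
summands, which satisfy
\begin{itemize}
\item[w1)] $\Sigma^{-1}\ct^{>0}\subset\ct^{>0}$ and
$\Sigma\ct^{\leq 0}\subset\ct^{\leq 0}$;
\item[w2)] $\ct(\ct^{>0},\ct^{\leq 0})=0$;
\item[w3)] each object $X$ occurs in a triangle
$\sigma_{>0}X\to X\to\sigma_{\leq 0}X\to\Sigma\sigma_{>0}X$ with
$\sigma_{>0}X\in\ct^{>0}$ and $\sigma_{\leq 0}X\in\ct^{\leq 0}$.
\end{itemize}

Two subcategories $\cu$ and $\cv$ define a {\em $t$-structure}, with {\em left
aisle} $\cu$ and {\em right aisle} $\Sigma\cv$, if
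\begin{itemize}
\item[t1)] $\Sigma\cu\subset\cu$ and $\Sigma^{-1}\cv\subset\cv$;
\item[t2)] $\ct(\cu,\cv)=0$;
\item[t3)] each object $X$ has a {\em $t$-triangle}, that is, a triangle
$U\to X\to V\to\Sigma U$ with $U\in\cu$ and $V\in\cv$.
\end{itemize}
An object $X$ is {\em bounded} if $\Sigma^nX\in\cu$ and $\Sigma^{-n}X\in\cv$
for $n\gg 0$, and the $t$-structure is bounded if all objects are. We use the
following facts from \cite[\S 1.3]{BBD}. The {\em heart} $\cu\cap\Sigma\cv$ is
abelian and its short exact sequences extend to triangles. There are homology
functors $H^p_t$ with values in the heart, which take triangles to long exact
sequences. A bounded object $X$ is a finite iterated extension of the
$\Sigma^{-p}H^p_tX$. Finally, $H^p_t$ vanishes on the right aisle for $p<0$.

\section{Cells}\label{s:cells}

Let $\ct$ be a triangulated category in which idempotents split, and let $\cs$
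be an additive subcategory closed under direct summands. Let $\Mod\cs$ be the
category of additive functors $\cs^{op}\to\Mod\Z$. The {\em homology} of an
object $X$ of $\ct$ is given by the $\cs$-modules
\[
H^pX=\ct(?,\Sigma^pX)|_{\cs},\qquad p\in\Z.
\]
We say that $\cs$ is {\em positive} if $\Mod\cs$ is semi-simple and $H^pL=0$
for all $L\in\cs$ and $p<0$. Assume that this is the case. A {\em cell of
degree $d$} is an object $\Sigma^{-d}L$, where $L$ is indecomposable in $\cs$.
Its homology vanishes in degrees $<d$.

\begin{lemma}\label{l:cells}
\begin{itemize}
\item[1)] Up to isomorphism, the simple $\cs$-modules are the $H^0L$ with $L$
indecomposable in $\cs$. Each object of $\cs$ is a finite sum of
indecomposables, and each non zero morphism between indecomposables of $\cs$
is invertible.
\item[2)] If $E$ is a cell of degree $d$, the functor $H^d$ induces a
bijection $\ct(E,X)\to\Hom(H^dE,H^dX)$ for each $X$. In particular, $H^df$ is
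injective for each non zero $f:E\to X$.
\item[3)] Let $f:P\to X$ be a morphism such that $H^pP=0$ for $p<d$ and $H^df$
is injective. Then $X\to\cone(f)$ induces an isomorphism in $H^p$ for all
$p<d$.
\end{itemize}
\end{lemma}

\begin{proof}
1) By the Yoneda lemma, $H^0$ is fully faithful on $\cs$, and a simple module
is a quotient, hence a summand, of some $H^0L'$ with $L'\in\cs$. Since
idempotents split, it is of the form $H^0L$ for a summand $L$ of $L'$.
Moreover, each $H^0L'$ is generated by $\id_{L'}$ and is therefore a finite
sum of simple modules. The claims follow by full faithfulness and Schur's
lemma.

2) This is the Yoneda lemma together with the simplicity of $H^dE$.

3) Use the exact sequence
$H^pP\to H^pX\to H^p\cone(f)\to H^{p+1}P\to H^{p+1}X$.
\end{proof}

\section{Weight structures from quotients of homology}\label{s:weight}

Parts 1) and 2) of the following theorem make up Theorem~4.1 of \cite{KN}. We
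deduce both from part~3).

\begin{theorem}\label{t:weight}
Let $\ct$ be a triangulated category with small coproducts and $\cs$ an
additive subcategory closed under direct summands. Assume that
\begin{itemize}
\item[a)] the objects of $\cs$ are compact, and only the zero object of $\ct$
has vanishing homology;
\item[b)] $\cs$ is positive.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[1)] The subcategories
\[
\ct^{>0}=\{X\mid H^pX=0\text{ for }p\leq 0\}\quad\text{and}\quad
\ct^{\leq 0}=\{X\mid H^pX=0\text{ for }p>0\}
\]
form a weight structure on $\ct$.
\item[2)] The triangle in w3) can be chosen so that
$H^pX\to H^p\sigma_{\leq 0}X$ is invertible for $p\leq 0$ and
$H^p\sigma_{>0}X\to H^pX$ is invertible for $p>0$.
\item[3)] For each object $X$ and each submodule $N\subset H^0X$, there is a
morphism $q:X\to Q$ with $Q\in\ct^{\leq 0}$ such that $H^pq$ is invertible for
$p<0$ and $H^0q$ is surjective with kernel $N$.
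\end{itemize}
\end{theorem}

\begin{proof}
{\em 1st step: Claim 3) holds.} We start from $(X_0,N_0)=(X,N)$. Given $X_n$
and $N_n\subset H^0X_n$, we decompose $N_n$ and the $H^pX_n$, $p>0$, into
simple modules. By Lemma~\ref{l:cells}, the inclusion of each summand is
induced by a morphism from a cell of the corresponding degree to $X_n$. Let
$f_n:P_n\to X_n$ be the resulting morphism from the coproduct of these cells.
Since homology preserves coproducts, $P_n$ has no homology in negative
degrees, $H^0f_n$ is injective with image $N_n$, and $H^pf_n$ is surjective
for $p>0$. Put $X_{n+1}=\cone(f_n)$. By part~3) of Lemma~\ref{l:cells} and
exactness, the map
\[
H^pX_n\to H^pX_{n+1}
\]
is invertible for $p<0$, is zero for $p>0$, and has kernel $N_n$ for $p=0$.
Let $M_{n+1}$ be its image for $p=0$, and choose $N_{n+1}$ such that
$H^0X_{n+1}=M_{n+1}\oplus N_{n+1}$. In degree $0$, the transition maps then
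kill the $N_n$ and induce isomorphisms
\[
H^0X/N\xrightarrow{\sim}M_1\xrightarrow{\sim}M_2\xrightarrow{\sim}\cdots.
\]
By \eqref{eq:milnor}, the morphism $q:X\to\Mcolim X_n$ has the required
properties.

{\em 2nd step: Axiom w3) and claim 2) hold.} We apply 3) with $N=0$ and
complete $q$ to a triangle $K\to X\to Q\to\Sigma K$. All the $H^pq$ are
surjective, so that $H^pK$ is the kernel of $H^pq$. This kernel is $0$ for
$p\leq 0$ and $H^pX$ for $p>0$. Thus we can take $\sigma_{>0}X=K$ and
$\sigma_{\leq 0}X=Q$.

{\em 3rd step: Each morphism $f:X\to Y$ with $X\in\ct^{>0}$ and
$Y\in\ct^{\leq 0}$ vanishes.} Indeed, let $i:Y\to\cone(f)$ be the canonical
morphism. Since $X$ lies in $\ct^{>0}$, the map $H^pi$ is invertible for $p<0$
and injective for $p=0$. We apply 3) to $\cone(f)$ and to a complement $N$ of
the image of $H^0i$. The composition $qi:Y\to Q$ induces isomorphisms in
homology in degrees $\leq 0$, and both objects have zero homology in degrees
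$>0$. By a), it is invertible. Since $if=0$, we get $f=0$.

This proves w2). Axiom w1) and closure under sums and summands are immediate.
\end{proof}

\begin{corollary}\label{c:lift}
Under the hypotheses of the theorem, let $M$ be an $\cs$-module. Up to
isomorphism, there is exactly one object $Y$ of $\ct$ with $H^0Y\cong M$ and
$H^pY=0$ for $p\neq 0$.
\end{corollary}

\begin{proof}
We have $M\cong H^0P$ for a coproduct $P$ of cells of degree $0$, and we
obtain $Y$ by applying 3) to $P$ and $N=0$. If $Y'$ is a second such object,
we apply 3) to $Y\oplus Y'$ and to the graph $N$ of an isomorphism
$H^0Y\to H^0Y'$. Both $H^0Y$ and $H^0Y'$ are complements of $N$. Hence the two
components $Y\to Q\leftarrow Y'$ of $q$ induce isomorphisms in homology, and
so they are invertible.
\end{proof}

\begin{remark}\label{r:weight}
Apart from the submodules $N_n$, the sequence in the first step is the one
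used in \cite{KN}, following \cite{DGI}. In \cite{KN}, one goes on to study
the fibres of the morphisms $X\to X_n$ and proves orthogonality by extending
morphisms along the sequence and then to its Milnor colimit. The lifts of the
simple modules are obtained afterwards from the weight structure and a
decomposition of the free module. Here, these arguments are replaced by three
choices of $N$: zero, a complement and a graph.
\end{remark}

\section{Simple dg modules}\label{s:dg}

Let $k$ be a commutative ring and $\ca$ a small dg $k$-category. Its derived
category $\cd\ca$ has small coproducts, and the representable modules
$A^\wedge=\ca(?,A)$ satisfy
$\Hom_{\cd\ca}(A^\wedge,\Sigma^pX)=H^p(X(A))$, see \cite{Keller}. Hence the
subcategory $\cs=\add\{A^\wedge\mid A\in\ca\}$ satisfies hypothesis a) of
Theorem~\ref{t:weight}. Restriction is an equivalence from $\Mod\cs$ to
$\Mod H^0\ca$, and it identifies the functors $H^p$ of section~\ref{s:cells}
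with ordinary homology. We thus recover Corollaries~5.1 and~5.7 of \cite{KN}.

\begin{corollary}
Assume that $H^p\ca=0$ for $p<0$ and that $\Mod H^0\ca$ is semi-simple.
\begin{itemize}
\item[1)] The conclusions of Theorem~\ref{t:weight} and
Corollary~\ref{c:lift} hold for $\cd\ca$ and ordinary homology.
\item[2)] If $\ca$ is a dg algebra $A$, each simple graded $H^*A$-module $S$
is the homology of a dg $A$-module, and any two such dg modules are isomorphic
in $\cd A$.
\end{itemize}
\end{corollary}

\begin{proof}
The assumptions say that $\cs$ is positive, whence 1). For 2), choose $d$ with
$S^d\neq 0$. The graded submodule $S^{\geq d}$ is non zero and $S^{>d}$ is
proper, so that $S=S^d$. A graded $H^*A$-module concentrated in one degree is
the same as an $H^0A$-module. After a shift, the claim is therefore a case of
Corollary~\ref{c:lift}.
\end{proof}

\section{Application of cells to the construction of $t$-structures}\label{s:t}

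The proof of the next theorem relies only on sections~\ref{s:terminology}
and~\ref{s:cells}, and it involves no infinite coproducts.

\begin{theorem}\label{t:t}
Let $\ct$ be a triangulated category in which idempotents split, let $\cs$ be
a positive subcategory, and put $\cc=\thick(\cs)$.
\begin{itemize}
\item[1)] There is a bounded $t$-structure on $\cc$ whose left (resp.\ right)
aisle is the closure of $\cs$ under extensions, direct summands and $\Sigma$
(resp.\ $\Sigma^{-1}$).
\item[2)] Each object of its heart has finite length, and the simple objects
of the heart are the indecomposables of $\cs$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cu$ be the closure of $\cs$ under extensions, direct summands and
$\Sigma$, and put
\[
\cv=\{V\in\cc\mid H^pV=0\text{ for }p\leq 0\}.
\]
Axiom t1) is clear. Axiom t2) holds because the class of objects $X$ with
$\ct(X,\cv)=0$ contains $\cs$ and is closed under the three operations which
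define $\cu$.

{\em 1st step: If $X$ has a $t$-triangle
$U\to X\xrightarrow{\eta}V\to\Sigma U$, then the cone on any morphism
$f:E\to X$ from a cell has one.} Let $d$ be the degree of $E$. If $d\leq 1$
and $\eta f=0$, then $f$ lifts to $g:E\to U$, and the octahedral axiom gives a
triangle
\[
\cone(g)\to\cone(f)\to V\to\Sigma\cone(g).
\]
Here $\cone(g)$ lies in $\cu$, because $U$ and $\Sigma E$ do. Otherwise, we
use the triangle
\[
U\to\cone(f)\to\cone(\eta f)\to\Sigma U,
\]
which is also given by the octahedral axiom. Since $d\leq 0$ forces
$\eta f=0$, we now have either $d\geq 2$, or $d=1$ and $\eta f\neq 0$. In both
cases, $H^pE=0$ for $p\leq 0$ and $H^1(\eta f)$ is injective, so that
$\cone(\eta f)$ lies in $\cv$ (parts 2) and 3) of Lemma~\ref{l:cells}).

{\em 2nd step: Each object $X$ of $\cc$ has a $t$-triangle.} The objects
obtained from $0$ by finitely many cones on morphisms from cells are the
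finite iterated extensions of cells. They form a triangulated subcategory
containing $\cs$, and their direct summands form a thick one. So by the first
step, some sum $X\oplus X'$ has a $t$-triangle
\[
U\to X\oplus X'\xrightarrow{\ \eta\ }V\to\Sigma U.
\]
Let $e$ be the projector onto $X$. As $\ct(U,V)$ and $\ct(\Sigma U,V)$ vanish,
there is a unique endomorphism $e'$ of $V$ with $e'\eta=\eta e$. By
uniqueness, $e'$ is idempotent. Splitting it, we write $\eta$ as the direct
sum of morphisms $\theta:X\to W$ and $\theta':X'\to W'$. Then $W$ is a summand
of $V$ and $\Sigma^{-1}\cone(\theta)$ is a summand of $U$, so that $\theta$
yields a $t$-triangle for $X$. Thus $\cu$ and $\cv$ define a $t$-structure. By
positivity, its heart contains $\cs$.

{\em 3rd step: The simple objects of the heart are the indecomposables of
$\cs$.} Indeed, a non zero object $M$ of the heart satisfies $H^0M\neq 0$,
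since otherwise it would lie in $\cu\cap\cv=0$. So there is a non zero
morphism $L\to M$ with $L$ indecomposable in $\cs$. If $M$ is a subobject of
an indecomposable $L'$ of $\cs$, the composition $L\to M\to L'$ is non zero,
hence invertible, and $M=L'$. Thus the indecomposables of $\cs$ are simple.
If, conversely, $M$ is simple, then $L\to M$ is an isomorphism by Schur's
lemma.

{\em 4th step: Boundedness, finite length and the right aisle.} By the long
exact sequence, the bounded objects $X$ such that all $H^p_tX$ have finite
length form a thick subcategory of $\cc$. By the third step, it contains
$\cs$, and so it equals $\cc$. This proves boundedness and 2). It also shows
that each object of the right aisle $\Sigma\cv$ is a finite iterated extension
of cells of degrees $\geq 0$. Since $\Sigma\cv$ contains $\cs$ and is closed
under extensions, direct summands and $\Sigma^{-1}$, it is the closure
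described in~1).
\end{proof}

The following is Theorem~8.1 of \cite{KN} without the assumption that the
$H^0A$-modules $H^pA$ are finitely generated.

\begin{corollary}
Let $A$ be a dg algebra over a commutative ring such that
\begin{itemize}
\item[a)] $H^pA=0$ for $p<0$;
\item[b)] the ring $H^0A$ is semi-simple.
\end{itemize}
Then the closures of $A$ under extensions, direct summands and $\Sigma$
(resp.\ $\Sigma^{-1}$) are the left (resp.\ right) aisle of a bounded
$t$-structure on $\per A=\thick(A)$. All objects of the heart have finite
length, and the simple ones are the indecomposable direct summands of $A$.
\end{corollary}

\begin{proof}
Idempotents split in $\cd A$, and $\cs=\add(A)$ is positive, as observed in
section~\ref{s:dg}. So Theorem~\ref{t:t} applies. The indecomposables of $\cs$
are summands of $A$, because each simple $H^0A$-module is a summand of $H^0A$.
\end{proof}

\begin{remark}\label{r:t}
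The closest predecessor of the first step is the reordering lemma of
Rickard--Rouquier \cite[\S 3.2]{RR}; see also \cite[Lemma~2.6]{Dugas}. They
apply Schur's lemma to two adjacent factors of a filtration, which are then
exchanged or cancelled, and they iterate until the filtration is sorted.
Defining $\cv$ by the vanishing of homology allows us to treat $V$ as a whole,
so that each cell is handled once and no filtration is rearranged. Note also
that \cite{RR} concerns generators with endomorphism ring the ground field and
the triangulated subcategory they generate. To reach $\per A$ from there, one
still has to deal with direct summands, as we do in the second step.

The argument of the second step is standard; compare
\cite[Proposition~2.1]{IY}. The use of a thick subcategory in the fourth step
is taken from Burklund--Levy \cite[\S 2]{BL}. In their proof, the
$t$-structure itself comes from \cite[Proposition~1.4.4.11]{Lurie}, applied to
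the category of ind-objects. Our first two steps make both this category and
that theorem unnecessary.
\end{remark}

\section{Application to simple-minded objects}\label{s:hearts}

Let $\cc$ be a triangulated category in which idempotents split, for example
the category of dg modules with finite-dimensional total homology in the
derived category of a dg algebra over a field. We call a family
$S_1,\dots,S_r$ of objects {\em simple-minded} if
\begin{itemize}
\item[a)] each $\End(S_i)$ is a division ring and $\cc(S_i,S_j)=0$ for
$i\neq j$;
\item[b)] $\cc(S_i,\Sigma^pS_j)=0$ for all $i$, $j$ and all $p<0$;
\item[c)] $\thick(S_1,\dots,S_r)=\cc$.
\end{itemize}
We obtain the following known form of \cite[Corollary~9.5]{KN}. It is
contained in Schn\"urer's note \cite{SchnuererSimple}, according to the
account in \cite[\S 2.2]{Plogmann}.

\begin{corollary}
The simple-minded families in $\cc$, up to order and isomorphism, correspond
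bijectively to the bounded $t$-structures whose heart is a length category
with finitely many isomorphism classes of simple objects. The family attached
to a $t$-structure represents these classes.
\end{corollary}

\begin{proof}
The simple objects of such a heart form a simple-minded family. They determine
the $t$-structure, since its left aisle is the closure under extensions of
their non negative shifts. Conversely, for a simple-minded family, the
subcategory $\add(S_1,\dots,S_r)$ is positive, because its module category is
that of $\prod_i\End(S_i)$. Theorem~\ref{t:t} provides a $t$-structure of the
required kind whose simple objects are the $S_i$.
\end{proof}

\end{document}
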